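# Graphene via large N: induced dipoles and the domain of non-Abelian disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study graphene with Coulomb interactions and generic time-reversal invariant disorder, at leading order in the disorder strength and in $1/N$. We show that the known flow equations omit a term of this order. Random masses and pseudomagnetic fields induce electric dipoles, whose potential survives at infinite Coulomb coupling. We then determine the global behavior of the completed flow analytically, uniformly in the interaction strength, the disorder strength and $N$. Non-Abelian vector potential disorder dominates if and only if the running disorder strength greatly exceeds a crossover value, which we obtain up to a bounded factor. Beyond the crossover, the scalar potential variance grows as the power $(\sqrt{15}-3)/4$ of the vector potential variance. The crossover is re-entrant. For interactions of order one, it lies at weak disorder only when the bare disorder strength satisfies $N^{-4}\ll g_0\ll1$. Cleaner systems leave the perturbative regime dominated by scalar disorder.

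## I. INTRODUCTION

Short-ranged disorder and the Coulomb interaction are both marginal perturbations of two-dimensional Dirac electrons. Without interactions, Aleiner and Efetov [1] found that generic disorder in graphene flows toward a scalar random potential, with the other components decaying logarithmically relative to it (see also Ref. [2]). Combining the interaction with restricted types of disorder gives various fixed lines [3–7]. In particular, the interaction enhances a random mass [4,5].

Foster and Aleiner [8] treated all five symmetry-allowed disorder couplings in a $1/N$ expansion, where $N$ counts two-component fermions. From numerical integration of the one-loop flow, they concluded that moderate or strong interactions cut off the scalar potential and leave an SU(2) vector potential as the dominant disorder. That disorder is special, since by itself it leads to a delocalized critical state [9].

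Later large-$N$ studies addressed QED$_3$ [10,11]. Thomson and Sachdev [10] included a random field coupled to the emergent electric field, which is the counterpart there of the dipoles discussed below. We know of no later treatment of the full graphene flow that goes beyond Ref. [8].

We obtain three results.

a) The equation for the scalar disorder in Ref. [8] is incomplete. A source term that is given there as vanishing like $w^{-2}$ at large Coulomb coupling $w$ in fact tends to a nonzero constant.

b) For the completed equations, we prove that every generic trajectory with $w>0$ eventually approaches the non-Abelian direction and restores valley symmetry. We find the exact exponent of the approach.

c) We locate the crossover to that regime throughout parameter space. This decides when it is reached while the expansion is still valid. At fixed $N$ and sufficiently weak disorder it is not reached, whatever the bare interaction.

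Section II defines the model, and Sec. III derives the new term. Section IV gives the flow equations and our main theorem. Section V discusses its consequences. Appendix A evaluates a loop integral, and Appendix B proves the theorem.

## II. MODEL AND SETUP

### A. Effective field theory

We use the model of Ref. [8], with $\hbar=v_F=1$. There are $N/2$ copies of a valley doublet of Dirac fermions, with single-particle Hamiltonian

$$
h=-i\boldsymbol\sigma\cdot\nabla+V,\qquad 
V=V_0+\sum_{i=1}^3\kappa_i\,(\boldsymbol\sigma\cdot\boldsymbol{\mathcal A}_i+\sigma_3\mu_i). \tag{2.1}
$$

The Pauli matrices $\sigma$ and $\kappa$ act on sublattice and valley. Each real component of $V$ is an independent Gaussian white noise, with variance $2\pi$ times the following coupling:

| Field | $V_0$ | $\boldsymbol{\mathcal A}_{1,2}$ | $\boldsymbol{\mathcal A}_3$ | $\mu_{1,2}$ | $\mu_3$ |
|---|---|---|---|---|---|
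| Coupling | $g_u$ | $a$ | $b$ | $m$ | $n$ |
| Name in Ref. [8] | $g_u$ | $g_A$ | $g_{A3}$ | $g_m$ | $g_v$ |

The Coulomb interaction is $16w/(N|\mathbf k|)$, where $w=\pi Nr_s/8$. We write

$$
s=\frac{w}{1+w},\qquad \eta=\frac{8}{\pi N},\qquad \mathcal B_i=\nabla\times\boldsymbol{\mathcal A}_i .
$$

### B. The theory at $N=\infty$

In a fixed disorder realization, a closed electron ring contributes a factor $N$ and a Coulomb line contributes $1/N$. At order $N^0$ only trees of rings survive. The electrons therefore move in $V$ plus a static, self-consistent Hartree potential.

The linear density response is $-N|\mathbf k|/16$. It replaces $V_0$ by $\tilde V_0=V_0/(1+w)$, whose coupling is

$$
u=g_u/(1+w)^2 .
$$

An additional induced density $\rho$ produces the screened potential

$$
U(\mathbf k)=\frac{16s}{N|\mathbf k|}\,\rho(\mathbf k). \tag{2.2}
$$

## III. PERTURBATIVE EXPANSION

We take the noninteracting terms of order $g^2$, and the terms of order $g/N$, from Ref. [8]. Here we recompute the interaction terms of order $g^2N^0$.

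### A. The three-electron ring

For a single cone, charge conjugation reverses $\rho$, $V_0$ and $\boldsymbol{\mathcal A}$, and preserves $\mu$. The second-order density must thus contain one mass and one potential. The valley trace removes $\mu_iV_0$ and $\mu_i\boldsymbol{\mathcal A}_j$ for $i\neq j$. With $\int_{\mathbf q}=\int d^2q/(2\pi)^2$, what remains is

$$
\rho_2(\mathbf k)=N\sum_i\int_{\mathbf q}F\,\mathcal B_i(\mathbf q)\,\mu_i(\mathbf k-\mathbf q),\qquad
F=\frac{k+q-t}{4q\,(k+q+t)}, \tag{3.1}
$$

where $t=|\mathbf k-\mathbf q|$. This is a static component of the free-fermion current–current–scalar correlator [12]. We derive it in Appendix A.

Let $\vartheta$ be the angle between $\mathbf k$ and $\mathbf q$. We need three limits:

$$
F\simeq\frac{k(1+\cos\vartheta)}{8q^2}\ \ (k\ll q),\qquad
F\simeq\frac1{4q}\ \ (t\ll q),\qquad
F\simeq\frac{1+\cos\vartheta}{8k}\ \ (q\ll k). \tag{3.2}
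$$

The term $k\cos\vartheta$ in the first limit is linear in $\mathbf k$, so it describes a dipole density. By Eq. (2.2), its potential is of order $k^0$. It therefore scales exactly like white-noise scalar disorder.

### B. Disorder strength renormalization

We eliminate fast modes in a momentum shell of logarithmic width $dl$. At order $g^2$, the variance of the slow potential has two sources:

- terms quadratic in the fast fields;
- terms linear in a slow field that contain one contracted fast pair.

**Terms quadratic in the fast fields.** These are double scattering on the electron line and the Hartree potential of $\rho_2$. Double scattering gives $-\int_{\mathbf q}V(-\mathbf q)\,(\boldsymbol\sigma\cdot\mathbf q/q^2)\,V(\mathbf q)$, which contains

$$
-2\sum_i\int_{\mathbf q}\frac{\mathcal B_i(\mathbf q)}{q^2}\Big[\mu_i(-\mathbf q)+\tilde V_0(-\mathbf q)\,\sigma_3\kappa_i\Big]. \tag{3.3}
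$$

Adding the Hartree potential from the first limit in Eq. (3.2), the slow scalar potential changes by

$$
\delta\tilde V_0(\mathbf k)=-2\sum_i\int_{\mathbf q}\frac{\mathcal B_i(\mathbf q)\,\mu_i(\mathbf k-\mathbf q)}{q^2}\,\big[1-s-s\cos\vartheta\big]. \tag{3.4}
$$

The isotropic part of $F$ supplies the ordinary screening factor $1-s$, which checks its sign and normalization. The last term is the dipole potential.

The variance of $\mathcal B_i(\mathbf q)$ is $q^2$ times that of one component of $\boldsymbol{\mathcal A}_i$. Squaring Eq. (3.4) and averaging gives

$$
\delta u=4\gamma\,(2am+bn)\,dl,\qquad
\gamma=(1-s)^2+\frac{s^2}{2}=\frac{1+w^2/2}{(1+w)^2}. \tag{3.5}
$$

Reference [8] has $(1-s)^2$ in place of $\gamma$. The extra term comes from two rings joined by two disorder lines. It is of order $N^2(1/N)^2g^2$, the same order as the terms retained there. The variance (3.5) does not depend on $\mathbf k$, so no new coupling is needed.

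**Terms linear in a slow field.** Apart from the noninteracting terms, there are four possibilities.

1. A slow mass and a fast $\mathcal B_i$ enter the ring. The second limit in Eq. (3.2) gives the fast potential $4s\mu_i\mathcal B_i/q^2$. Inserting it for $\tilde V_0$ in Eq. (3.3) gives $\delta\mu_{1,2}=-8sa\,\mu_{1,2}\,dl$ and $\delta\mu_3=-8sb\,\mu_3\,dl$. This reproduces the ring terms of Ref. [8].
2. A slow vector potential and a fast mass enter the ring. By the third limit, the result is proportional to the slow $\mathcal B_i$. This is a gradient term and carries no logarithm.
3. Both fast fields enter a single ring. For a three-vertex ring the contraction vanishes, because $\mu_i$ and $\mathcal B_i$ are independent. For a four-vertex ring the valley trace leaves only a slow $V_0$. This is the correction to the polarization, already included in the running of $w$ [8].
4. Two three-vertex rings are joined by a Coulomb line. The outer ring then has two scalar legs and vanishes by Sec. III A.

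Equation (3.5) is therefore the only change at this order.

## IV. ANALYSIS OF THE RENORMALIZATION GROUP FLOWS

### A. One-loop flow equations

Define

$$
A=2a+b,\quad M=2m+n,\quad Y=2A+M,\quad G=u+Y,\quad P=2am+bn .
$$

The quantity $G$ measures the total disorder. With a prime denoting $d/dl$, the completed equations are

$$
\begin{aligned}
w'&=w(G-\varphi),\\
u'&=2(1-s)(G-\varphi)u+4\gamma P,\\
a'&=8ab+2m(u+n),\\
b'&=8a^2+2m^2+2un,\\
m'&=2m(n-u)+4a(u+n)-16sam+2\varphi m,\\
n'&=2n(2m-u-n)+4b(u+n)+8a(m-n)-16sbn+2\varphi n .
\end{aligned}\tag{4.1}
$$

Here $\varphi$ is the function $\eta wf_3(w)$ of Ref. [8]:

$$
\varphi=\frac\eta\pi\int_0^{\pi/2}\frac{w\cos^2x\,dx}{1+w\cos x},\qquad 
\frac{\eta s}4\le\varphi\le\frac{\eta s}\pi . \tag{4.2}
$$

It increases with $w$. The bounds follow because the integrand lies between $s\cos^2x$ and $s\cos x$. Note also that $1/3\le\gamma\le1$.

### B. Graphene: generic disorder

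Fix any $\lambda\ge1$, and let the five bare couplings $u,a,b,m,n$ lie in $[g_0,\lambda g_0]$. Below, $K$ and $c$ denote large and small positive constants that depend **only on $\lambda$**. We write $X\lesssim X'$ for $X\le KX'$, and $X\asymp X'$ when both inequalities hold.

In terms of the bare interaction $w_0$ and $s_0=w_0/(1+w_0)$, define

$$
s_*=\min\Big\{s_0,\Big(\frac{g_0w_0^2}{\eta}\Big)^{1/3}\Big\},\qquad
g_*=g_0+\eta s_*,\qquad g_\times=\frac{g_*}{s_*^2}, \tag{4.3}
$$

and

$$
\theta=\frac{\sqrt{15}-3}{4}\approx0.218 .
$$

**Theorem.** *For all $g_0,w_0,\eta>0$, the solution of Eq. (4.1) reaches $G=\infty$ at a finite scale $l_c$. At every $l<l_c$, the share of the disorder that is not a vector potential satisfies*

$$
\frac{u+M}{G}\asymp\Big(1+\frac{G}{g_\times}\Big)^{\theta-1}. \tag{4.4}
$$

*Moreover:*

*(i) If $Kg_*\le G\le g_\times/K$, the scalar potential dominates:*

$$
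\frac Yu\lesssim\frac1{\ln(G/g_*)},\qquad s^2\asymp \frac G{g_\times}.
$$

*(ii) If $G\ge Kg_\times$, then*

$$
u\asymp m\asymp n\asymp g_\times(G/g_\times)^\theta .
$$

*The ratios $a/b$, $m/n$, $6a/G$ and $4\theta u/M$ all equal $1+O[(g_\times/G)^c]$. As $l\to l_c$, both $u/a^\theta$ and $w/a^{3/4}$ tend to finite positive limits.*

*(iii) If $w_0\le\lambda$, then $l_c\asymp1/g_*$.*

The crossover value can be written more transparently as

$$
\boxed{\;g_\times\asymp\frac{g_0}{s_0^2}+\eta+\Big(\frac{\eta^4}{g_0w_0^2}\Big)^{1/3}\;}\tag{4.5}
$$

To see this, call the last term $\beta$, set $\alpha=g_0/w_0^2\le g_0/s_0^2$, and expand Eq. (4.3). The only additional terms are $\alpha^{1/2}\beta^{1/2}$ and $\eta/w_0=\alpha^{1/4}\beta^{3/4}$. Both are at most $\alpha+\beta$.

The last term in Eq. (4.5) has a simple origin. For very weak disorder, the interaction first decreases and the random mass grows as $w^{-2}$. This ends at $s\asymp s_*$, where the mass generates all the other couplings with strength $g_*$. From then on, $u/s^2$ can only increase. Screening thus cannot become effective before $u$ reaches $g_*/s_*^2$. The cleaner the sample, the more interaction strength is lost before the disorder takes over.

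The dipole term is responsible for the value of $\theta$. Without it, the upper right entry of the matrix in Eq. (B11) vanishes, and the leading eigenvalue is zero. Part (i) does not depend on the dipole term and also holds for the original equations of Ref. [8] (see the end of Step 3).

## V. PHYSICAL RESULTS AND DISCUSSION

### A. When is the non-Abelian regime accessible?

Equation (4.1) describes the physical system only while $G\ll1$. By Eqs. (4.4) and (4.5), vector potential disorder becomes parametrically dominant within this range if and only if

$$
\eta\ll1\qquad\text{and}\qquad \frac{\eta^4}{w_0^2}\ll g_0\ll s_0^2 . \tag{5.1}
$$

The two natural limits therefore do not commute.

**Taking $N\to\infty$ first.** For weak disorder and $w_0\gtrsim1$, the dominance found numerically in Ref. [8] holds. However, scalar disorder is not cut off. It grows as $a^{0.218}$, sustained by the dipoles.

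**Taking $g_0\to0$ first.** At fixed $N$ and $w_0$, we have $g_*\propto g_0^{1/3}$ and $g_\times\propto g_0^{-1/3}$. When $G$ reaches any fixed small value, part (i) gives

$$
w\propto g_0^{1/6},\qquad Y/u=O\big(1/\ln g_0^{-1}\big).
$$

The system reaches strong disorder along the noninteracting scalar direction of Ref. [1], however large $w_0$ is. By part (iii), with $w_0\lesssim1$, this happens at a length $\xi$, in lattice units, given by

$$
\ln\xi\asymp(\eta^2w_0^2g_0)^{-1/3}. \tag{5.2}
$$

### B. Scaling of the conductivity

In the disorder-limited Drude regime, Ref. [8] gives

$$
\sigma=\frac{Ne^2}{\pi hG_T},\qquad G_T=u+4A+3M .
$$

Inserting parts (i) and (ii) into Eq. (4.1), we find

$$
\frac{d\sigma}{dl}\simeq-\frac{Ne^2}{\pi h}\times
\begin{cases}2,& g_*\ll G\ll g_\times,\\[2pt] 2/3,& G\gg g_\times .\end{cases}\tag{5.3}
$$

These are the "intermediate" and "QCD" behaviors identified in Ref. [8]. Equation (4.5) determines which one a given system displays. In the second regime, the fraction of the resistivity due to scalar and mass disorder falls as $\sigma^{1-\theta}\approx\sigma^{0.78}$.

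### C. Limitations

The theorem concerns the one-loop equations, whose corrections are of relative order $G$ and $1/N$. It does not determine the ground state.

We have not optimized the constants, and they may deteriorate for strongly unequal bare couplings. For $N=4$, where $\eta=2/\pi$, there is no parametrically wide window (5.1). Whether a numerical window remains depends on those constants.

We expect the conclusion for $g_0\to0$ to apply to $N=4$ whenever the clean system is a semimetal. The reason is that the disorder then becomes important only at $w\ll1$, where no $1/N$ expansion is needed.

## APPENDIX A: THE THREE-ELECTRON RING

The propagator is $-\hat n(\mathbf p)/(\omega^2+p^2)$, with $\hat n=i\omega+\boldsymbol\sigma\cdot\mathbf p$. Set

$$
\mathbf p_1=\mathbf p+\mathbf k,\quad \mathbf p_2=\mathbf p+\mathbf q,\quad \mathbf p_3=\mathbf p,\quad \mathbf t=\mathbf k-\mathbf q,\quad d_j=\omega^2+p_j^2,
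$$

and

$$
\langle f\rangle=\int\frac{d\omega\,d^2p}{(2\pi)^3}\frac{f}{d_1d_2d_3}.
$$

The two orientations of the ring are equal, by transposition and conjugation with $\sigma_2$. The density per flavor is thus

$$
-2\mu\,\big\langle\operatorname{tr}[\hat n_1\sigma_3\hat n_2(\boldsymbol\sigma\cdot\boldsymbol{\mathcal A})\hat n_3]\big\rangle=-4i\mu\langle\mathcal N\rangle,
$$

where

$$
\mathcal N=d_2\,\mathbf p_3\times\boldsymbol{\mathcal A}+\omega^2\,\mathbf t\times\boldsymbol{\mathcal A}
+(\mathbf p_3\cdot\mathbf t)(\mathbf p_2\times\boldsymbol{\mathcal A})+(\mathbf p_3\times\mathbf t)(\mathbf p_2\cdot\boldsymbol{\mathcal A}).
$$

By gauge invariance, only $\mathcal B=i\mathbf q\times\boldsymbol{\mathcal A}$ matters, so we may take $\boldsymbol{\mathcal A}=\mathbf t$. Put $S=\mathbf q\times\mathbf k$ and $X=\mathbf p\times\mathbf t$, so that $\mathcal B=iS$. Using $2\mathbf p_2\cdot\mathbf t=d_1-d_2-t^2$,

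$$
\mathcal N=d_1\Big(X+\frac S2\Big)-\frac S2d_2-(\mathbf k\cdot\mathbf t)X-\frac{k^2-q^2}2S. \tag{A1}
$$

The first term integrates to zero under $\mathbf p\to-\mathbf p-\mathbf q$. The standard three-dimensional integrals are

$$
\langle1\rangle=\frac1{8kqt},\qquad \langle d_1\rangle=\frac1{8q},\qquad\langle d_2\rangle=\frac1{8k},\qquad\langle d_3\rangle=\frac1{8t}.
$$

Together with $2\mathbf p\cdot\mathbf q=d_2-d_3-q^2$ and $2\mathbf p\cdot\mathbf k=d_1-d_3-k^2$, they give

$$
\langle\mathbf p\rangle=-\frac{k\,\mathbf q+q\,\mathbf k}{8kqtE},\qquad 
\langle X\rangle=-\frac{(k+q)S}{8kqtE},\qquad E=k+q+t .
$$

Therefore

$$
\langle\mathcal N\rangle=\frac{S}{16kqt}\Big[-qt+\frac{(k^2+t^2-q^2)(k+q)}E-k^2+q^2\Big]=-\frac{S\,(k+q-t)}{16qE}.
$$

This proves Eq. (3.1).

## APPENDIX B: PROOF OF THE THEOREM

### 1. Differential inequalities

Define

$$
C=u/s^2,\qquad D=(a^2b)^{1/3},\qquad Q=m^2+2mn .
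$$

Equation (4.1) gives

$$
M'=8mn-2n^2-2uM+4Au+(4-16s)P+2\varphi M, \tag{B1}
$$

$$
Y'=2uY+16(a^2+2ab)+4m^2+16mn-2n^2+(4-16s)P+2\varphi M, \tag{B2}
$$

$$
C'/C=4\gamma P/u\ge0. \tag{B3}
$$

Equation (B3) extends the conservation law for purely scalar disorder [8] to a monotonicity law.

In Eq. (B2), use $3(a^2+2ab)\le A^2$, $4m^2+16mn-2n^2\le2M^2$ and $P\le AM\le Y^2/8$. This yields

$$
2u-3Y\le\frac{Y'}Y\le2G-\frac43A+2\varphi\frac MY. \tag{B4}
$$

We also have

$$
G'\le3G^2+2\varphi M,\qquad \frac{m'}m,\ \frac{n'}n\ge2\varphi-6G,\qquad \frac{u'}u\ge-2\varphi. \tag{B5}
$$

Since $2b+a^2/b\ge A$ and $A\ge3D$,

$$
\frac{D'}D\ge\frac83A+\frac{2Q}{3A},\qquad\text{so}\qquad D'\ge8D^2. \tag{B6}
$$

All couplings thus stay positive, and the solution ends at a finite $l_c$ with

$$
l_c-l\le\frac1{8D(l)}.
$$

By Eq. (B5), $G\to\infty$ there and $\int G\,dl=\infty$. Hence $w\to\infty$.

Two Lyapunov functions control the flow. The first is $R=Y/(w^2C)=Y/g_u$. By Eqs. (B3) and (B4),

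$$
(\ln R)'\le-\tfrac43A+4\varphi. \tag{B7}
$$

The second is $L/D$, where $L=M+3C$. It applies for $w\ge3$. In that range $\gamma/s^2\le11/18$, so the coefficient of $P$ in $L'$ satisfies $4-16s+12\gamma/s^2<0$.

Also $8mn-2n^2\le2Q$, $M^2\ge3Q$ and $4Au\le\frac43AL$. It follows that

$$
L'/L\le\tfrac43A+2\sqrt{Q/3}+2\varphi .
$$

Subtract Eq. (B6) and use $2\sqrt{Q/3}-2Q/(3A)\le A/2$ to get

$$
\big(\ln(L/D)\big)'\le-\tfrac56A+2\varphi\qquad(w\ge3). \tag{B8}
$$

### 2. The five steps

**Step 1: the initial stage.** We show that there is a scale $l_1$ at which all five couplings are $\asymp g_*$ and $s\asymp s_*$. On $[0,l_1]$ we will have $G\lesssim g_*$ and $M\asymp G$.

If $G(0)\ge\varphi(0)/12$, then $g_0\gtrsim\eta s_0$. This gives $s_*\asymp s_0$ and $g_*\asymp g_0$, so we take $l_1=0$.

Otherwise, let $l_0$ be the first scale at which $G=\varphi/12$. On $[0,l_0]$, both $w$ and $\varphi$ decrease, and Eq. (B5) gives

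$$
M'\ge\tfrac32\varphi M,\qquad 
\Big(\frac GM\Big)'\le\varphi\Big(2-\frac54\frac GM\Big),\qquad 
\Big(\frac M\varphi\Big)'\ge\frac32M .
$$

Thus $G\lesssim M$, and $\int_0^{l_0}G\,dl\lesssim (M/\varphi)|_{l_0}\lesssim1$.

By Eqs. (B1) and (B5), the logarithmic derivatives of $mw^2$ and $nw^2$ are at least $-4G$. That of $Mw^2$ is at most $KG$. Therefore

$$
mw^2\asymp nw^2\asymp g_0w_0^2\qquad\text{on }[0,l_0].
$$

At $l_0$ we also have $M\asymp\eta s$, so $w^2s\asymp g_0w_0^2/\eta$. Since $s\le s_0$, this means $s\asymp s_*$. Since $M$ has only increased, $m\asymp n\asymp G\asymp g_*$.

Now continue for a short interval $c/g_*$. During it, $G$, $w$, $m$ and $n$ change by bounded factors. In its first half, $a'\ge2mn$ and $b'\ge2m^2$ make $a,b\gtrsim g_*$. In its second half, $u'\ge-2\varphi u+4\gamma P$ makes $u\gtrsim g_*$. Its endpoint is $l_1$.

**Step 2: uniform bounds for $l\ge l_1$.** The flow is invariant under multiplying $\eta$ and the five couplings by a constant and dividing $l$ by it. We use this to set $g_*=1$. With $\varsigma=s/s_*$, we have

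$$
l_c-l_1\lesssim1,\qquad \varphi\le\varsigma,\qquad u\ge C(l_1)s^2\gtrsim\varsigma^2 .
$$

Since $(1/\varsigma)'\le\varphi/\varsigma\le1$, it follows that $\varsigma\gtrsim1$. Hence $\varphi\lesssim u$.

By Eq. (B4), $[\ln(Y/\varsigma^{3/2})]'\ge(u-9Y)/2$. The ratio $Y/\varsigma^{3/2}$ can therefore decrease only where $Y>u/9\gtrsim\varsigma^{3/2}$. So

$$
Y\gtrsim\varsigma^{3/2}\gtrsim1,\qquad\varphi\lesssim Y^{2/3}\lesssim Y. \tag{B9}
$$

We next show that $a\asymp b\asymp Y$. For $x=m/a$, Eq. (4.1) and $\varphi\lesssim u$ give

$$
x'\le(u+n)(4+Kx-2x^2),
$$

so $m\lesssim a$.

Put $y_1=2a+m$, $y_3=2b+n$ and $r=y_1/y_3$. Then

$$
\begin{aligned}
y_1'&=2uy_1+16ab+4an+6mn-16sam+2\varphi m,\\
y_3'&=2uy_3+16a^2+8am+4m^2+4mn-8an+4bn-2n^2-16sbn+2\varphi n .
\end{aligned}
$$

For $r\le1$, use $4an+6mn\ge2ny_1$ and $4bn-2n^2=2ny_3-4n^2$. Since $a\gtrsim y_1$, this gives

$$
(\ln r)'\ge\frac{16ab}{y_1}+\frac{4n^2}{y_3}-16y_1-2\varphi\ge cy_3-16y_1-2\varphi .
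$$

For $r\ge1$, use $16a^2+4m^2\ge2y_1^2$ to get

$$
(\ln r)'\le(16-2r)y_1+2\varphi .
$$

Outside a fixed interval $[1/K,K]$ of $r$, we thus have $|\ln r|'\le-cY+2\varphi$. This is bounded above by a constant, by Eq. (B9). Since $l_c-l_1\lesssim1$, we conclude that $r\asymp1$. Hence $a\asymp y_3\asymp Y$.

Now $b'\ge cY^2+2un$ and $Y'\le2uY+KY^2$. Therefore

$$
Y\,(b/Y)'\ge cY^2+2u(n-b)-KbY .
$$

The right side is positive when $b/Y$ is small enough, because then $n=y_3-2b>b$. Thus

$$
a\asymp b\asymp A\asymp D\asymp Y,\qquad 
J\equiv\int_{l_1}^{l_c}\varphi\,dl\lesssim\int_{D(l_1)}^\infty D^{2/3}\frac{dD}{8D^2}\lesssim1. \tag{B10}
$$

In particular, after $l_1$ the interaction $w$ can never decrease by more than the factor $e^J$.

**Step 3: the scalar stage.** Let

$$
\hat R=R\exp\Big(-4\int_{l_1}^l\varphi\,dl\Big)\asymp R .
$$

Equation (B7) gives $\hat R'\le-\frac43A\hat R$. So $R\lesssim1$ and $\int AR\,dl\lesssim1$.

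Consider an interval $[l_1,l]$ on which $w\lesssim1$. There $Y/u\asymp R\lesssim1$. By Eq. (B3), $C'/C\lesssim AR$. Consequently

$$
C\asymp C(l_1)\asymp g_\times,\qquad s^2\asymp G/g_\times .
$$

Furthermore, $(1/\hat R)'\gtrsim A/R\gtrsim G$, while $(\ln G)'\lesssim G$. Integration gives $u/Y\gtrsim\ln[G/G(l_1)]$.

Under the hypothesis of (i), we have $l>l_1$ and $s^2\le G/C(l_1)\le1/4$. By Step 2, $w\lesssim1$ on all of $[l_1,l]$. This proves (i).

So far we have used only $0\le\gamma\le1$, together with $\gamma\gtrsim1$ on $[l_0,l_1]$. The range in (i) is nonempty only for small $s_*$. The argument therefore also applies to $\gamma=(1-s)^2$.

**Step 4: the crossover.** Let $l_2\ge l_1$ be the first scale with $w\ge3e^J$. Then $w\ge3$ at all later scales.

On $[l_1,l_2]$ we have $Y\lesssim u\lesssim g_\times$, and at $l_2$ we have $u\asymp C\asymp g_\times$. These statements follow from Step 3 if $l_2>l_1$, and from $s_*\asymp1$ if $l_2=l_1$.

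Let $l_3\ge l_2$ be the first scale with $Y\ge u/3$. Between $l_2$ and $l_3$, Eqs. (B3) and (B4) give $C'\le Y^2/3$ and $Y'\ge uY$. Hence $dC/dY\le1/9$, and

$$
C-C(l_2)\le Y/9\le C/27 .
$$

So $G$ stays bounded on this interval, which shows that $l_3<l_c$. At $l_3$,

$$
u\asymp L\asymp D\asymp g_\times .
$$

On $[0,l_3]$ we have shown that $G\lesssim g_\times$ and $u+M\asymp G$. This proves Eq. (4.4) there.

**Step 5: the non-Abelian stage.** For $l\ge l_3$, Eqs. (B8) and (B10) give

$$
L/D\lesssim\exp\Big(-\frac56\int_{l_3}^lA\,dl\Big).
$$

In particular $G\asymp D$, and so $D'/D\asymp A$. Set $\tau=\ln[D/D(l_3)]$. Then $L/D$, $1-s$ and $\varphi/D$ are all $O(e^{-c\tau})$.

The anisotropy obeys

$$
(a-b)'=-8a(a-b)+O(L^2).
$$

Integrating with $dl\le d\tau/(8D)$ gives $|a-b|\lesssim De^{-c\tau}$. It follows that

$$
a=D[1+O(e^{-c\tau})],\qquad b=D[1+O(e^{-c\tau})],\qquad \tau'=8D[1+O(e^{-c\tau})].
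$$

Since $\gamma\to1/2$, Eqs. (4.1) and (B1) become

$$
\frac d{d\tau}\begin{pmatrix}u\\M\end{pmatrix}
=\begin{pmatrix}0&1/4\\3/2&-3/2\end{pmatrix}\begin{pmatrix}u\\M\end{pmatrix}+O(e^{-c\tau}L). \tag{B11}
$$

The eigenvalues are $\theta$ and $-\theta-3/2$, because $4\theta^2+6\theta=3/2$. The corresponding combinations are

$$
Z=u+\tfrac23\theta M\asymp L,\qquad T=M-4\theta u .
$$

They satisfy, together with $m-n$,

$$
\begin{aligned}
\frac{d\ln Z}{d\tau}&=\theta+O(e^{-c\tau}),\\
\frac{dT}{d\tau}&=-\Big(\theta+\frac32\Big)T+O(e^{-c\tau}Z),\\
\frac{d(m-n)}{d\tau}&=-3(m-n)+O(e^{-c\tau}Z).
\end{aligned}
$$

Thus $Z\asymp g_\times e^{\theta\tau}$, the product $Ze^{-\theta\tau}$ converges, and $T$ and $m-n$ are $O(e^{-c\tau}Z)$. Likewise,

$$
\frac{d\ln w}{d\tau}=\frac34+O(e^{-c\tau}).
$$

Since $G\asymp g_\times e^\tau$, this proves (ii) and the rest of Eq. (4.4).

It remains to prove (iii), for which we restore $g_*$. Equations (B5), (B6) and (B9) give $l_c-l_1\asymp1/g_*$. If $l_1>0$ and $w_0\le\lambda$, then on $[0,l_0]$

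$$
(1/w)'=(\varphi-G)/w\gtrsim\eta .
$$

Hence $l_0\lesssim1/[\eta w(l_0)]\lesssim1/g_*$, and so $l_1\lesssim 1/g_*$. This completes the proof. ∎
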